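\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks]{hyperref}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\title{A symmetric chain decomposition of $B_n/G$\\ for every cyclic group $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Stanley's conjecture on Young's lattice $L(m,n)$ is a case of the conjecture of
Canfield and Mason that every quotient $B_n/G$ of a Boolean lattice has a
symmetric chain decomposition (SCD). We prove the Canfield--Mason conjecture
for all $n$ and all cyclic groups $G$, of any cycle type, by an explicit
construction. The same holds for $P^n/G$ whenever $P$ has an SCD. Stanley's
conjecture itself is not settled here.
\end{abstract}

\keywords{Boolean lattice, Young's lattice, quotient poset, symmetric chain decomposition}

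\section{Introduction}

Let $P$ be a finite graded poset with ranks $0,1,\dots,N$. A chain of $P$ is
\textbf{symmetric} if it occupies exactly the ranks $j,j+1,\dots,N-j$ for some
$j$. A partition of $P$ into such chains is a symmetric chain decomposition
(\textbf{SCD}). A \textbf{fractional SCD} assigns nonnegative weights to the
symmetric chains so that every element receives total weight $1$.

A subgroup $G$ of $S_n$ permutes the coordinates of $P^n$. The
\textbf{quotient} $P^n/G$ is the set of orbits, with $X\le Y$ if $x\le y$ for
some $x\in X$ and $y\in Y$. The \textbf{Boolean lattice} is $B_n=\{0,1\}^n$, and
\textbf{Young's lattice} is
\[
L(m,n)=\{0,1,\dots,n\}^m/S_m\;\cong\;B_{mn}/(S_n\wr S_m).
\]

Stanley \cite{Stanley} conjectured that $L(m,n)$ always has an SCD. Explicit
ones are known for $\min(m,n)\le6$ (\cite{Lind}, \cite{West}, \cite{Wen5},
\cite{Wen6}). Canfield and Mason \cite{CM} conjectured that $B_n/G$ has an SCD
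for every $G$. Harman, Rosas, Troutman and Wu \cite{HRTW} ask whether it always
has at least a fractional one.

For the group generated by an $n$-cycle, the conjecture was proved by Griggs,
Killian and Savage \cite{GKS} when $n$ is prime, and by Jordan \cite{Jordan} for
all $n$. Hersh and Schilling \cite{HS} gave an explicit version, and Dhand
\cite{Dhand} extended the result to $P^n/\Z_n$. Duffus, McKibben-Sanders and
Thayer \cite{DMT} treated groups of order two and groups generated by powers of
disjoint cycles; see \cite{DT} for some wreath products. In a group generated by
powers of disjoint cycles the cycles turn independently, and the quotient is a
product. A general cyclic group turns cycles of different lengths together, and
that argument no longer applies. To our knowledge this case has remained open.

\begin{theorem}\label{main}
If $P$ has an SCD and $G$ is a cyclic subgroup of $S_n$, then $P^n/G$ has an
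SCD. In particular, $B_n/G$ has an SCD.
\end{theorem}

\begin{theorem}\label{frac}
If $P$ has an SCD and $G\le S_n$ induces a cyclic group on each of its orbits,
then $P^n/G$ has a fractional SCD.
\end{theorem}

Since $B_{rn}/(K\wr G)\cong(B_r/K)^n/G$, Theorem \ref{main} shows that the groups
satisfying the Canfield--Mason conjecture are closed under $K\mapsto K\wr G$ for
every cyclic $G$. For instance, Wen's decompositions give SCDs of $L(5,r)^n/G$
and $L(6,r)^n/G$. Our method does not reach $G=S_m$, and so it gives no new case
of Stanley's conjecture.

In Section \ref{parallel} we cut a power of a chain into bundles of parallel
chains, in a way that respects rotation. This uses the bracketing of Greene and
Kleitman \cite{GK} in its circular form (see \cite{GKS}, \cite{Jordan},
\cite{HS}), with a longest-gap rule that controls all stabilizers. In Section
\ref{symmetric} we cut the quotient of a product of bundles into boxes. The rule
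for choosing these boxes is the main new step. As in \cite{Wen5}, the symmetric
chains are then read off from rectangles. All proofs are in Section \ref{proof}.

\section{Parallel chains in a power of a chain}\label{parallel}

For $d\ge1$ and $\ell\ge0$, the \textbf{bundle} $M(d,\ell)$ consists of the pairs
$(x,a)$ with $0\le x\le\ell$ and $a\in\Z_d$, where $(x,a)$ and $(x,a')$ are
identified if $x\in\{0,\ell\}$. The element $(x+1,a)$ covers $(x,a)$. Thus a
bundle is formed by $d$ \textbf{parallel} chains with a common bottom and a
common top. We call $a$ the \textbf{label}. The group $\Z_d$ acts by adding to
the label.

Let $C=\{0,1,\dots,L\}$, and let $\Z_t$ rotate the coordinates of $C^t$. If $L=0$,
then $C^t$ is the one-point bundle $M(t,0)$. Assume $L\ge1$ and put $N=tL$. Write
each coordinate $j$ as the word $1^j0^{L-j}$, and place the $t$ words in order on
a circle with positions $1,\dots,N$. This identifies $C^t$ with the
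\textbf{admissible} words, those in which $01$ occurs at positions $i,i+1$ only
when $L$ divides $i$. The rank is the number of ones, and $\Z_t$ rotates the
circle by multiples of $L$.

An \textbf{arch} is a nonempty arc of the circle, of length at most $N$ and with
a specified first position, that has equally many zeros and ones, while each of
its proper nonempty initial parts has more zeros than ones. A letter lying in no
arch is \textbf{free}. The free letters of a word are all equal (Lemma
\ref{arches}). So a word $w$ of rank at most $N/2$ has
$u(w)=N-2\operatorname{rank}(w)$ free letters, all zeros. Let $\tau(w)$ be the
word obtained by changing them all to ones.

Suppose $u(w)\ge2$. The free zeros cut the rest of the circle into $u(w)$
\textbf{gaps}, some of which may be empty. For a gap $\gamma$, let $w^\gamma$ be
obtained by changing the free zero just after $\gamma$ to a one.

From each rotation orbit of admissible words with $u\ge2$, choose one word $w$
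and one longest gap $\gamma$ of $w$. For $w=00\cdots0$ take the empty gap between
positions $N$ and $1$. Call all images of the pair $(w,\gamma)$ under $\Z_t$
\textbf{marked}. The \textbf{children} of a word $v$ are the words $v^\gamma$ with
$(v,\gamma)$ marked. A \textbf{root} is an admissible word of rank at most $N/2$
that is not a child.

Let $w$ be a root, and put $u=u(w)$ and $h=\lfloor u/2\rfloor$. Take all chains
\begin{equation}\label{chain}
w=w_0<w_1<\dots<w_h\le\tau(w_h)<\dots<\tau(w_1)<\tau(w_0)
\end{equation}
in which each $w_{j+1}$ is a child of $w_j$. Here $w_h=\tau(w_h)$ if $u$ is even.
Let $\mathcal B(w)$ be the union of these chains. We will see that it is a bundle
$M(d,u)$, where $d$ is the order of the stabilizer of $w$. Table \ref{table:1}
lists the bundles of $B_6$, up to rotation.

\begin{table}[H]
\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{c c l}
\hline
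bundle & rotated copies & one of its parallel chains\\
\hline
$M(6,6)$ & $1$ & $000000<100000<110000<111000<111100<111110<111111$\\
$M(1,2)$ & $6$ & $101000<101100<101110$\\
$M(2,2)$ & $3$ & $100100<110100<110110$\\
$M(3,0)$ & $2$ & $101010$\\
\hline
\end{tabular}}
\caption{Parallel chains in $B_6$}\label{table:1}
\end{table}

\section{From parallel chains to symmetric chains}\label{symmetric}

Consider a product of bundles and a group acting on its labels:
\[
M=\prod_{i=1}^k M(d_i,\ell_i),\qquad H\le A=\prod_{i=1}^k\Z_{d_i}.
\]
For $I\subseteq\{1,\dots,k\}$, let $A_I=\prod_{i\in I}\Z_{d_i}$, and let $H_I$ be
the projection of $H$ to $A_I$. For an integer vector $x$ with
$0\le x_i\le\ell_i$, put
\[
I(x)=\{i:0<x_i<\ell_i\}.
\]
An element of $M$ is a pair $(x,b)$ with $b\in A_{I(x)}$. An element of $M/H$ is
therefore a vector $x$ together with a coset of $H_{I(x)}$ in $A_{I(x)}$.

For $a\in A$, let $f_a(x)$ be the orbit of $(x,a|_{I(x)})$. The map $f_a$ is
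injective, preserves rank, and takes covers to covers. For
$s\subseteq\{1,\dots,k\}$, define the \textbf{box}
\[
X_s=\{x:s\subseteq I(x)\}
=\prod_{i\in s}\{1,\dots,\ell_i-1\}\times\prod_{i\notin s}\{0,\dots,\ell_i\}.
\]
It is either empty or a product of chains with the same middle rank as $M$.

Now let $H$ be cyclic, with generator $(h_1,\dots,h_k)$, and let $e_i$ be the
order of $h_i$. Fix coset representatives for $\langle h_i\rangle$ in $\Z_{d_i}$,
one of which is $0$. Each label can then be written uniquely as
\[
a_i=c_i+z_ih_i,\qquad c_i\text{ a representative},\quad z_i\in\Z_{e_i}.
\]
For a prime power $q=p^{r+1}$, let $J_q=\{i:q\mid e_i\}$. For $i\in J_q$, the
\textbf{$q$-digit} of $a_i$ is
\[
\big\lfloor (z_i\bmod q)/p^r\big\rfloor\in\{0,\dots,p-1\}.
\]
By the Chinese remainder theorem, $c_i$ and the digits of $a_i$ can be prescribed
independently, and together they determine $a_i$. The \textbf{default} $q$-digit
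at $i$ is the $q$-digit at the preceding index of $J_q$, or $0$ if $i$ is the
first index of $J_q$. Define
\begin{align*}
R&=\{a\in A:\text{for each nonempty $J_q$, the $q$-digit at $\max J_q$ is $0$}\},\\
s(a)&=\{i:\text{$c_i\ne0$, or some digit of $a_i$ differs from its default}\}.
\end{align*}
We will prove that
\begin{equation}\label{boxes}
M/H=\bigsqcup_{a\in R}f_a\big(X_{s(a)}\big).
\end{equation}

It remains to decompose a box, which is classical \cite{BTK}. For
$\alpha\ge\beta$, the rectangle $\{0,\dots,\alpha\}\times\{0,\dots,\beta\}$ is the
disjoint union of the symmetric chains
\[
(0,j)<\dots<(\alpha-j,j)<(\alpha-j,j+1)<\dots<(\alpha-j,\beta),
\qquad 0\le j\le\beta.
\]
Applying this to one factor at a time gives an SCD of any box. Its image under
$f_a$ consists of symmetric chains of $M/H$.

For example, let $g=(1\,2)(3\,4\,5\,6)$. We have $B_2=M(2,2)$, and $B_4$ consists
of $M(4,4)$ and the two points $1010$ and $0101$, which $g$ interchanges. Table
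\ref{table:2} lists the resulting boxes. They contain $15+3+3+1=22$ elements, and
$B_6/\langle g\rangle$ has $(64+4+16+4)/4=22$ elements.

\begin{table}[H]
\centering
\begin{tabular}{c c c c c}
\hline
product of bundles & stabilizer & $a$ & $s(a)$ & box\\
\hline
$M(2,2)\times M(4,4)$ & $\langle g\rangle$ & $(0,0)$ & $\emptyset$ & $\{0,1,2\}\times\{0,\dots,4\}$\\
 & & $(1,0)$ & $\{1,2\}$ & $\{1\}\times\{1,2,3\}$\\
$M(2,2)\times M(2,0)$ & $\langle g^2\rangle$ & $(0,0)$ & $\emptyset$ & $\{0,1,2\}\times\{0\}$\\
 & & $(1,0)$ & $\{1\}$ & $\{1\}\times\{0\}$\\
\hline
\end{tabular}
\caption{The boxes of $B_6/\langle(1\,2)(3\,4\,5\,6)\rangle$}\label{table:2}
\end{table}

\section{Proof}\label{proof}

\begin{lemma}\label{arches}
\begin{enumerate}
\item[(a)] The maximal arches of a word are disjoint, and its free letters are
all equal.
\item[(b)] Suppose the circle is cut into arches and single letters, and all the
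single letters are equal. Then these are exactly the maximal arches and the free
letters.
\end{enumerate}
\end{lemma}

\begin{proof}
At most one arch starts at a given position, and every zero in an arch starts an
arch contained in it. If two arches meet, one contains the first position of the
other, so they are nested. If both letters occur among the free ones, then some
free $0$ is followed by a free $1$ with only maximal arches in between. The arc
from this $0$ to this $1$ is an arch, a contradiction. This proves (a).

In (b), a single letter $1$ starts no arch. A single letter $0$ starts none
either, since zeros outnumber ones on every arc starting there. So every arch
starts in one of the given arches and is contained in it.
\end{proof}

\begin{lemma}\label{bundles}
The sets $\mathcal B(w)$, for $w$ a root, partition $C^t$ and are permuted by
$\Z_t$. The stabilizer of $\mathcal B(w)$ is the stabilizer of $w$; call it $\Z_d$.
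With $u=u(w)$, there is a $\Z_d$-equivariant bijection
$M(d,u)\to\mathcal B(w)$ that takes covers to covers and sends $(x,a)$ to a word of
rank $(N-u)/2+x$.
\end{lemma}

\begin{proof}
By Lemma \ref{arches}(b), $\tau(v)$ has the same arches as $v$. So $\tau$ is a
bijection from words of rank $j\le N/2$ to words of rank $N-j$, whose inverse
changes the free ones to zeros. It commutes with rotation. The occurrences of
$01$ are exactly the arches of length two, so $v$ is admissible if and only if
$\tau(v)$ is.

Let $(v,\gamma)$ be marked, and let $y$ and $y'$ be the positions of the free
zeros just before and just after $\gamma$. In $v^\gamma$ the arc from $y$ to $y'$
is an arch. By Lemma \ref{arches}(b), the maximal arches of $v^\gamma$ are this arch
and the maximal arches of $v$ outside $\gamma$. We draw three conclusions.

First, $v^\gamma$ is admissible. A new occurrence of $01$ arises only if $\gamma$
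is empty. A longest gap is empty only for $v=00\cdots0$, and then $L$ divides $y$
by our choice.

Second, $\tau(v^\gamma)$ differs from $\tau(v)$ only in having a zero at $y$. So
$\tau(v)$ covers $\tau(v^\gamma)$, just as $v^\gamma$ covers $v$. Also, $\tau(v')$
covers $v'$ whenever $u(v')=1$. Hence the chains \eqref{chain} are symmetric.

Third, the new arch has length $|\gamma|+2$. Every other maximal arch of
$v^\gamma$ lies in a gap of $v$, so it has length at most $|\gamma|$. Thus
$v^\gamma$ has a unique longest maximal arch, and changing the last letter of that
arch recovers $(v,\gamma)$. It follows that distinct marked pairs give distinct
children. It also follows that a child has trivial stabilizer, since a rotation
fixing it must fix the first position of that arch.

Now let $v$ be admissible with $u(v)\ge2$. Its stabilizer acts freely on its
gaps, and its marked gaps form a single orbit. So the stabilizer permutes the
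children of $v$ simply transitively. In particular, a child with $u\ge2$ has
exactly one child.

Consequently a root $w$ with $u\ge2$ starts exactly $d$ chains \eqref{chain}. They
are disjoint apart from their ends $w$ and $\tau(w)$, and $\Z_d$ permutes them
simply transitively. If $u\le1$, then $\mathcal B(w)=\{w,\tau(w)\}$ is fixed
pointwise by $\Z_d$, as is $M(d,u)$. This gives the bijection in both cases.

Every admissible word of rank at most $N/2$ descends from a unique root. Every
other admissible word is the image under $\tau$ of a unique word of rank less
than $N/2$. So the sets $\mathcal B(w)$ partition $C^t$. The construction commutes
with $\Z_t$, and $w$ is the least element of $\mathcal B(w)$, which proves the
remaining claims.
\end{proof}

\begin{lemma}\label{labels}
Let $H$ be cyclic and $I\subseteq\{1,\dots,k\}$. For every coset of $H_I$ in
$A_I$, there is exactly one $a\in R$ such that $s(a)\subseteq I$ and $a|_I$ lies in
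that coset.
\end{lemma}

\begin{proof}
The condition $s(a)\subseteq I$ says that, at each index $i\notin I$, we have
$c_i=0$ and every digit equals its default. Filling in these indices from left to
right, we see that each $b\in A_I$ has exactly one extension $a\in A$ with
$s(a)\subseteq I$.

In this extension, the $q$-digit at $\max J_q$ is copied from the index
$\max(J_q\cap I)$, and it is $0$ if $J_q\cap I$ is empty. Hence $a\in R$ if and
only if
\begin{equation}\label{normal}
\text{the $q$-digit of $b$ at $\max(J_q\cap I)$ is $0$ whenever }
J_q\cap I\ne\emptyset.
\end{equation}
We must show that each coset has exactly one element satisfying \eqref{normal}.

Let $E=\operatorname{lcm}\{e_i:i\in I\}=|H_I|$. The set $J_q\cap I$ is nonempty
exactly when $q$ divides $E$. The elements of the coset of $b$ correspond to the
residues $y\in\Z_E$, where $y$ leaves each $c_i$ unchanged and is added to each
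$z_i$. For $q=p^{r+1}$ dividing $E$, the condition in \eqref{normal} depends only
on $y\bmod q$. Given $y\bmod p^r$, the $p$ lifts modulo $q$ give each of the $p$
values of the digit once, so exactly one lift satisfies the condition. Taking
$r=0,1,\dots$ in turn determines $y$ modulo the largest power of $p$ dividing
$E$. By the Chinese remainder theorem, exactly one $y\in\Z_E$ satisfies all the
conditions.
\end{proof}

An element of $M/H$ lying over $x$ belongs to $f_a(X_{s(a)})$ exactly when
$s(a)\subseteq I(x)$ and $a|_{I(x)}$ lies in its coset. So Lemma \ref{labels},
applied with $I=I(x)$, proves \eqref{boxes}.

\begin{proof}[Proof of Theorem \ref{main}]
We use the following observation twice. If a group permutes the parts of a
partition of a poset, then the quotient is the disjoint union, over one part $Q$
from each orbit, of the sets $Q/\operatorname{Stab}(Q)$. Covers in $Q$ remain
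covers in the quotient.

An SCD of $P$ partitions $P^n$ into products of $n$ chains, each with the same
middle rank as $P^n$, and $G$ permutes these products. Let $Q$ be one of them,
with stabilizer $G'$. Coordinates in the same $G'$-orbit carry the same chain of
$P$. On each orbit $G'$ induces a transitive cyclic group. So, after ordering the
coordinates suitably,
\[
Q=C_1^{t_1}\times\dots\times C_k^{t_k},
\]
and $G'$ acts on each factor by rotations.

Partition each factor into bundles by Lemma \ref{bundles}. The resulting products
of bundles partition $Q$, have the same middle rank as $Q$, and are permuted by
$G'$. The stabilizer of such a product $M$ acts on it through a subgroup $H$ of
$A=\prod_i\Z_{d_i}$. Since $G$ is cyclic, so is $H$. By \eqref{boxes} and the
decomposition of boxes, $M/H$ is a disjoint union of symmetric chains of $P^n/G$.
Together these chains form an SCD.
\end{proof}

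\begin{proof}[Proof of Theorem \ref{frac}]
The hypothesis on $G$ passes to subgroups. So the preceding reduction still
applies, and it leaves us with $M/H$ for an arbitrary subgroup $H\le A$.

For each character $\chi=(\chi_1,\dots,\chi_k)$ of $A$ that is trivial on $H$, let
$s(\chi)$ be the set of $i$ with $\chi_i$ nontrivial, and fix an SCD of the box
$X_{s(\chi)}$. For each chain $D$ of this SCD and each $a\in A$, add weight $1/|A|$
to the symmetric chain $f_a(D)$.

Consider an element of $M/H$ lying over $x$, and put $I=I(x)$. The vector $x$ lies
in $X_{s(\chi)}$ exactly when $s(\chi)\subseteq I$. These $\chi$ are the characters
of $A_I/H_I$, so there are $|A_I|/|H_I|$ of them. For each one, a unique chain $D$
contains $x$, and $f_a(D)$ contains our element for a proportion $|H_I|/|A_I|$ of
all $a\in A$. The total weight of the element is therefore $1$.
\end{proof}

\begin{thebibliography}{99}
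\bibitem{BTK} de Bruijn N.G., van Ebbenhorst Tengbergen C., Kruyswijk D.
\emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde 23 (1951),
191--193.

\bibitem{CM} Canfield E.R., Mason S. \emph{When is a quotient of the Boolean
lattice a symmetric chain order?}, preprint (2006).

\bibitem{Dhand} Dhand V. \emph{Symmetric chain decomposition of necklace posets},
Electron. J. Combin. 19 (2012), P26.

\bibitem{DMT} Duffus D., McKibben-Sanders J., Thayer K. \emph{Some quotients of
chain products are symmetric chain orders}, Electron. J. Combin. 19 (2012).

\bibitem{DT} Duffus D., Thayer K. \emph{Symmetric chain decompositions of
quotients by wreath products}, Electron. J. Combin. 22 (2015).

\bibitem{GK} Greene C., Kleitman D.J. \emph{Strong versions of Sperner's theorem},
J. Combin. Theory Ser. A 20 (1976), 80--88.

\bibitem{GKS} Griggs J., Killian C.E., Savage C.D. \emph{Venn diagrams and
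symmetric chain decompositions in the Boolean lattice}, Electron. J. Combin. 11
(2004), R2.

\bibitem{HRTW} Harman N., Rosas R., Troutman C., Wu C. \emph{Strong
$\mathfrak{sl}_2$ actions and symmetric chain decompositions}, arXiv:2610.24148
(2026).

\bibitem{HS} Hersh P., Schilling A. \emph{Symmetric chain decomposition for cyclic
quotients of Boolean algebras and relation to cyclic crystals}, Int. Math. Res.
Not. (2013), 463--473.

\bibitem{Jordan} Jordan K.K. \emph{The necklace poset is a symmetric chain order},
J. Combin. Theory Ser. A 117 (2010), 625--641.

\bibitem{Lind} Lindstr\"om B. \emph{A partition of $L(3,n)$ into saturated
symmetric chains}, European J. Combin. 1 (1980), 61--63.

\bibitem{Stanley} Stanley R. \emph{Weyl groups, the hard Lefschetz theorem, and
the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem{Wen5} Wen X. \emph{A symmetric chain decomposition of $L(5,n)$}, Enumer.
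Combin. Appl. 4:1 (2024), S2R5.

\bibitem{Wen6} Wen X. \emph{A symmetric chain decomposition of $L(6,n)$},
arXiv:2604.23042 (2026).

\bibitem{West} West D.B. \emph{A symmetric chain decomposition of $L(4,n)$},
European J. Combin. 1 (1980), 379--383.
\end{thebibliography}
\end{document}
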